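\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\sg}{\operatorname{sg}}

\title[Excursions and two-sided tandem walks]
{Bijections Between Excursions with Long Steps\\ and Two-Sided Tandem Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chyzak and Yeats gave a bijection between Łukasiewicz walks, whose steps range from $-1$ to~$p$, and quarter-plane walks with long north-west steps and one small south-east step. We remove the restriction on down steps: for all $p,q\geq1$, excursions with steps from $-q$ to~$p$ are in bijection with a model of quarter-plane walks having long steps in both directions. We also find a symmetrization of this model that multiplies the number of walks of length~$n$ by~$2^n$, a problem they left open for $q=1$ and $p>1$. Both results come from one bijection on unconstrained walks, which exchanges two of the four distances from the endpoints to the coordinate minima. It extends the symmetry obtained by Bousquet-Mélou, Fusy, and Raschel from planar maps. Finally, we classify the weighted step sets that have this symmetry, and show that our bijection accounts for all of them outside two trivial cases.
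\end{abstract}

\maketitle

\section{Introduction}

A \emph{$p$-tandem walk} starts at the origin, stays in the quarter plane, and takes its steps in
\[ S_p=\{(-i,p-i):0\leq i\leq p\}\cup\{(1,-1)\} . \]
For $p=1$ such walks encode standard Young tableaux with at most three rows. They are counted by the Motzkin numbers, as was explained bijectively by Gouyou-Beauchamps~\cite{GB} and later by Eu~\cite{Eu}. The main theorem of Chyzak and Yeats~\cite{CY} treats every~$p$. It gives a length-preserving bijection between $p$-tandem walks and Łukasiewicz walks with steps in $\{-1,\dots,p\}$, under which south-east steps correspond to steps~$-1$.

Bousquet-Mélou, Fusy, and Raschel~\cite[Proposition~7.2]{BFR} proved a finer statement. They allow steps from all the $S_p$ at once and put no constraint on the walk. Using the encoding of bipolar orientations by Kenyon, Miller, Sheffield, and Wilson~\cite{KMSW}, they construct an involution that exchanges the first and last entries of the \emph{signature}
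\[ (a,b,c,d)=(x_{\rm start}-x_{\min},\ y_{\rm start}-y_{\min},\ x_{\rm end}-x_{\min},\ y_{\rm end}-y_{\min}) \]
and fixes the other two. Quarter-plane walks are those with $a=b=0$, and half-plane walks returning to the axis are those with $b=d=0$, so this gives another bijection between the two classes. Both \cite{CY} and~\cite{BFR} rely on $(1,-1)$ being the only step that goes down.

A second line of work concerns symmetrization. Bousquet-Mélou and Mishna~\cite{BM} found that adding to~$S_1$ its mirror image in the line $y=x$ multiplies the number of walks of length~$n$ by~$2^n$. Bijective explanations are due to Yeats~\cite{Y}, to Chyzak and Yeats~\cite{CY}, and to Courtiel, Elvey Price, and Marcovici~\cite{CEM}, whose version also holds in a triangle. Two questions arose from this. Chyzak and Yeats asked for a symmetrization when $p>1$. Bousquet-Mélou, Fusy, and Raschel asked for an analogue of their involution on the six-step model, where the reflection principle gives the corresponding equality of numbers~\cite[Section~7]{BFR}.

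In this article we allow long steps in both directions, and we answer both questions in that generality. For $p,q\geq1$, put
\begin{align*}
S^0_{p,q}&=\{(-i,p-i):0\leq i\leq p\}\cup\{(k,k-q-1):1\leq k\leq q\},\\
S^1_{p,q}&=\{(-i,p+1-i):1\leq i\leq p\}\cup\{(k,k-q):0\leq k\leq q\}.
\end{align*}
Thus $S^0_{p,1}=S_p$, and $S^1_{p,q}$ is the mirror image of~$S^0_{q,p}$. We show that quarter-plane walks on~$S^0_{p,q}$ are in bijection with excursions on $\{-q,\dots,p\}$, and that quarter-plane walks on $S^0_{p,q}\cup S^1_{p,q}$ are in bijection with bicoloured excursions. Our principal result (Theorem~\ref{thm:main}) is a bijection exchanging $a$ and~$d$ on walks that mix all these steps freely. Theorem~\ref{thm:converse} shows that no further nontrivial step set has this symmetry.

\subsection{Letters, words, and signatures}

A \emph{letter} $(x,y)^\varepsilon$ is a vector with a \emph{colour} $\varepsilon\in\{0,1\}$. The alphabet~$A^\varepsilon$ consists of
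\begin{itemize}
\item the \emph{rises} $(-i,j)^\varepsilon$ with $i,j\geq\varepsilon$;
\item the \emph{falls} $(k,-l)^\varepsilon$ with $k,l\geq1-\varepsilon$.
\end{itemize}
A letter written without a superscript has colour~0. The \emph{level} of $(x,y)^\varepsilon$ is $y-x-\varepsilon$. It is nonnegative for rises and negative for falls. The set~$S^\varepsilon_{p,q}$ consists of the letters of~$A^\varepsilon$ of level $p$ or $-q-1$, and it contains exactly one letter of each ordinate in $\{-q,\dots,p\}$. The sets $S^0_{p,q}$ and~$S^1_{p,q}$ have no vector in common.

For $f\in\{0,1\}^n$, let $W_f$ be the set of words $w=w_1\dots w_n$ with $w_t\in A^{f_t}$. We view $w$ as a walk with vertices numbered from $0$ to~$n$, and write $\sg(w)$ for its signature. The \emph{height}~$h_t$ is the ordinate of vertex~$t$ minus~$y_{\min}$, so that $h_0=b$ and $h_n=d$. We let $\tau(w)$ be the least~$t$ with $h_t=0$. If $\sg(w)=(a,b,c,d)$ and $s$ is a letter, then, with $x^+=\max(x,0)$,
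\begin{equation}\label{eq:prepend}
\sg(sw)=\begin{cases}
(a+i,\ (b-j)^+,\ c,\ d+(j-b)^+)&\text{if $s$ is a rise $(-i,j)^\varepsilon$},\\
((a-k)^+,\ b+l,\ c+(k-a)^+,\ d)&\text{if $s$ is a fall $(k,-l)^\varepsilon$}.
\end{cases}
\end{equation}

An \emph{excursion} is a word of integers with nonnegative partial sums and total sum~0. We write $\mathcal E_{p,q}(n)$ for the excursions of length~$n$ on $\{-q,\dots,p\}$, and $\mathcal T_{p,q}(n)$ for the quarter-plane walks of length~$n$ on~$S^0_{p,q}$. Quarter-plane walks start at the origin unless we say otherwise.

\subsection{Organization and contributions}

Section~\ref{sec:one} defines an insertion of a letter into a word. In one colour it gives an involution, and from this the bijection $\mathcal T_{p,q}(n)\simeq\mathcal E_{p,q}(n)$. Section~\ref{sec:two} adds the second colour and proves the main theorem. It uses commutation rules that extend the swap flips of~\cite{CEM} to long steps. Section~\ref{sec:stacks} gives linear-time algorithms, and Section~\ref{sec:converse} contains the classification. Section~\ref{sec:discussion} shows that two features of~\cite{CY}, letter-by-letter transduction and symmetrization by the mirror image of~$S_p$, cannot be kept in general.

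\subsection{An example}

Take $p=q=2$ and the quarter-plane walk
\[ w=(0,2)(2,-1)(-1,1)(1,-2)(-1,1), \]
of signature $(0,0,1,1)$. We read $w$ from right to left and insert each letter into a growing word, by the rules of Section~\ref{sec:rules}.
\begin{center}
\begin{tabular}{c|c|l|c}
letter read & rule & current word & signature\\ \hline
$(-1,1)$ & (R1) & $(-1,1)$ & $(1,0,0,1)$\\
$(1,-2)$ & (F2) & $(1,-2)(-2,0)$ & $(1,2,0,0)$\\
$(-1,1)$ & (R2) & $(2,-1)(-1,1)(-2,0)$ & $(1,1,0,1)$\\
$(2,-1)$ & (F1) & $(2,-1)(-1,1)(-2,0)(1,-2)$ & $(1,2,1,0)$\\
$(0,2)$ & (R1) & $(0,2)(2,-1)(-1,1)(-2,0)(1,-2)$ & $(1,0,1,0)$
\end{tabular}
\end{center}
In each row, the signature is that of the suffix read so far, with $a$ and~$d$ exchanged. The ordinates in the last row form the excursion $2,-1,1,0,-2$.

\section{Two-sided tandem walks}\label{sec:one}

\subsection{The insertion rules}\label{sec:rules}

Let $s\in A^0$, and let $w\in W_f$ have length~$n$ and signature $(a,b,c,d)$. We allow $w$ to have both colours, in preparation for Section~\ref{sec:two}. We define a word~$w'$ of length $n+1$ and an index $t\in\{0,\dots,n\}$.

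Suppose first that $s$ is a rise $(-i,j)$, and put $r=i+j$.
\begin{itemize}
\item[(R1)] If $j\geq b$, put $t=0$ and $w'=(b-j,\,i+b)\,w$.
\item[(R2)] If $j<b$, let $t$ be least with $h_t\leq j$, and put $e=j-h_t$. Then $w_t$ is a fall $(k_0,-l_0)^\varepsilon$ with $l_0>e$. Replace it with
\[ (k_0+e,\ e-l_0)^\varepsilon\ (-e,\ r-e) . \]
\end{itemize}
Suppose next that $s$ is a fall $(k,-l)$, and put $m=k+l$.
\begin{itemize}
\item[(F1)] If $k>d$, put $t=n$ and $w'=w\,(k-d,\,-l-d)$.
\item[(F2)] If $k\leq d$, let $t$ be greatest with $h_{t-1}<k$, and put $e=k-h_{t-1}$. Then $w_t$ is a rise $(-i_0,j_0)^\varepsilon$ with $j_0\geq e$. Replace it with
\[ (e-\varepsilon,\ e-m)^\varepsilon\ (\varepsilon-e-i_0,\ j_0-e) . \]
\end{itemize}
We have $0\leq e\leq j$ in (R2) and $1\leq e\leq k$ in (F2). So in both rules the new pair is a fall of colour~$\varepsilon$ followed by a rise of colour~0, and its two levels are those of $s$ and~$w_t$. In (R1) and (F1) the new letter has the level of~$s$. Hence $w'$ has the same multiset of levels as~$sw$. Its colour word is~$f^{(t)}$, by which we mean $f$ with a~0 inserted after the first $t$ letters.

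\subsection{Variation of the signature, and reversibility}

Call a pair $(w',t)$ \emph{good} if $w'\in W_{f^{(t)}}$ and $t=\min(\tau(w'),n)$.

\begin{lemma}\label{lem:sg}
The pair $(w',t)$ produced by the rules is good, and
\begin{equation}\label{eq:insert}
\sg(w')=\begin{cases}
(a+(j-b)^+,\ (b-j)^+,\ c,\ d+i)&\text{if $s=(-i,j)$ is a rise},\\
(a,\ b+l,\ c+(k-d)^+,\ (d-k)^+)&\text{if $s=(k,-l)$ is a fall}.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
For (R1) this follows from~\eqref{eq:prepend}, and $\tau(w')=0$. In (F1) the new endpoint lies $l$ units below the old minimum. Thus $\tau(w')=n+1$ and the signature is $(a,b+l,c+k-d,0)$.

In (R2) and (F2), the old vertices keep their abscissas and the new vertex lies weakly to the right of one of its neighbours. So $a$ and~$c$ do not change. If $w'$ is started at ordinate~$h_0$, its successive ordinates are
\begin{align*}
&h_0,\dots,h_{t-1},\ j,\ h_t+r,\dots,h_n+r &&\text{in (R2)},\\
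&h_0,\dots,h_{t-1},\ -l,\ h_t-m,\dots,h_n-m &&\text{in (F2)}.
\end{align*}
In the first list, the entries before~$j$ exceed~$j$ and those after it are at least~$r\geq j$. In the second, the entries before~$-l$ are nonnegative and those after it are at least $k-m=-l$. In both cases $\tau(w')=t$, and \eqref{eq:insert} can be read off the list.
\end{proof}

Formula~\eqref{eq:insert} is formula~\eqref{eq:prepend} with $a$ and~$d$ exchanged, in the input and in the output.

\begin{lemma}\label{lem:bij}
The map $(s,w)\mapsto(w',t)$ is a bijection from $A^0\times W_f$ to the set of good pairs.
\end{lemma}

\begin{proof}
Let $(w',t)$ be good, and denote the heights of~$w'$ by~$h'_u$.

If $\tau(w')=0$, only (R1) can produce~$w'$. Here $w'=(-i',j')\,w$, where $j'$ is at least the second entry~$b$ of~$\sg(w)$. The unique preimage has $s=(b-j',\,b+i')$.

If $\tau(w')=n+1$, only (F1) can produce~$w'$. Here $w'=w\,(k',-l')$, where $l'$ exceeds the last entry~$d$ of~$\sg(w)$. The unique preimage has $s=(k'+d,\,d-l')$.

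Otherwise $1\leq t=\tau(w')\leq n$, and
\[ w'_tw'_{t+1}=(k',-l')^\varepsilon\,(-i',j') \]
is a fall with $l'\geq1$ followed by a rise. Rule (R2) always yields $k'+\varepsilon>i'$, because $k_0\geq1-\varepsilon$. Rule (F2) always yields $k'+\varepsilon\leq i'$, because $i_0\geq\varepsilon$. So the rule is determined. The two letters then determine $e$, the letter~$w_t$, and the level of~$s$, and \eqref{eq:insert} determines the ordinate of~$s$. Thus there is at most one preimage. We now exhibit one.

If $k'+\varepsilon>i'$, put $e=i'$ and $r=i'+j'$. Obtain $w$ by replacing the two letters with the fall $(k'-e,-l'-e)^\varepsilon$. Up to translation, the ordinates of~$w$ are
\[ h'_0,\dots,h'_{t-1},\ h'_{t+1}-r,\dots,h'_{n+1}-r . \]
The first $t$ are positive and the next is~$-e$. So their minimum is~$-j$ for some $j$ with $e\leq j\leq r$. The heights of~$w$ therefore satisfy $h_u>j$ for $u<t$ and $h_t=j-e$. Inserting $s=(j-r,j)$ by (R2) gives $(w',t)$.

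If $k'+\varepsilon\leq i'$, put $e=k'+\varepsilon\geq1$ and $m=l'+e$. Obtain $w$ by replacing the two letters with the rise $(k'-i',j'+e)^\varepsilon$. Up to translation, the ordinates of~$w$ are
\[ h'_0,\dots,h'_{t-1},\ h'_{t+1}+m,\dots,h'_{n+1}+m . \]
Since $h'_{t-1}=l'<m$, their minimum~$l$ satisfies $1\leq l\leq l'$. Put $k=m-l\geq e$. Then $h_{t-1}=k-e$ and $h_u\geq k$ for $u\geq t$. Inserting $s=(k,-l)$ by (F2) gives $(w',t)$.
\end{proof}

\subsection{The involution and its restriction to the quarter plane}

In this subsection all letters have colour~0. Each word~$w'$ of length $n+1$ then belongs to exactly one good pair, and we write $w'=s*w$. Define~$\sigma$ to fix the empty word and to satisfy
\begin{equation}\label{eq:sigma}
\sigma(sw)=s*\sigma(w).
\end{equation}

\begin{theorem}\label{thm:one}
The map~$\sigma$ is an involution on words over~$A^0$. It preserves the multiset of levels and changes the signature $(a,b,c,d)$ into $(d,b,c,a)$.
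\end{theorem}

\begin{proof}
The claims about levels and signatures follow by induction from \eqref{eq:prepend} and~\eqref{eq:insert}. It remains to prove
\begin{equation}\label{eq:dual}
\sigma(s*w)=s\,\sigma(w),
\end{equation}
for then $\sigma^2(sw)=s\,\sigma^2(w)$, so that $\sigma^2$ is the identity. We use induction on the length of~$w$. Recall that (R1) depends on a word only through~$b$, which $\sigma$ preserves.

Suppose that $s=(-i,j)$ is inserted by (R1), so that $s*w=\hat sw$ with $\hat s=(b-j,i+b)$. Then $\hat s$ is inserted into~$\sigma(w)$ by (R1) as well, and this prepends~$s$. Hence $\sigma(s*w)=\hat s*\sigma(w)=s\,\sigma(w)$. If $w$ is empty and $s$ is a fall, both sides of~\eqref{eq:dual} equal~$s$.

In the remaining cases write $w=s'v$, and now let $b$ be the second entry of~$\sg(v)$. The rules give the following identities.
\begin{itemize}
\item[(a)] We have $s*(s'v)=s'(s*v)$ if $s,s'$ are two falls, or a fall and a rise of ordinate at most~$b$ in either order, or two rises whose ordinates have sum less than~$b$.
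\item[(b)] Let $\rho$ be a rise of ordinate $b+e$ with $e\geq1$, and let $\varphi=(k,-l)$ and $\varphi'=(k+e,e-l)$ both be falls. Then
\[ \rho*(\varphi v)=\varphi'(\rho*v)\qquad\text{and}\qquad\varphi'*(\rho v)=\rho\,(\varphi*v). \]
\item[(c)] If $s=(k,-l)$ is a fall and $s'=(-i,j)$ is a rise with $j\geq b+k$, then $s*(s'v)=s\,(-i-k,j-k)\,v$.
\end{itemize}
Indeed, in~(a) the vertices of~$v$ keep their heights and the insertion acts on~$v$. The one exception is when $s$ is a rise of ordinate exactly~$b$, and then (R2) applied to~$s'v$ and (R1) applied to~$v$ put the same letter in front of~$v$. The first identity of~(b) is (R2) with $t=1$. In the second, prepending~$\rho$ increases all heights of~$v$ by~$e$. Identity~(c) is (F2) with $t=1$. Together, (a)--(c) cover every pair $(s,s')$ for which (R1) does not apply.

In cases (a) and~(b) there are letters $\tilde s,\tilde s'$, depending only on $s$, $s'$, and~$b$, such that
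\[ s*(s'v)=\tilde s'(\tilde s*v)\qquad\text{and}\qquad\tilde s'*(\tilde sv)=s\,(s'*v). \]
The second identity also holds with $\sigma(v)$ in place of~$v$. By induction,
\[ \sigma(s*w)=\tilde s'*\sigma(\tilde s*v)=\tilde s'*(\tilde s\,\sigma(v))=s\,(s'*\sigma(v))=s\,\sigma(w). \]
In case~(c), we use \eqref{eq:sigma}, then (R1), then (c) again:
\begin{align*}
\sigma(s*w)&=s*\bigl((-i-k,j-k)*\sigma(v)\bigr)=s*\bigl((b-j+k,\,i+k+b)\,\sigma(v)\bigr)\\
&=s\,(b-j,\,i+b)\,\sigma(v)=s\,(s'*\sigma(v))=s\,\sigma(w).\qedhere
\end{align*}
\end{proof}

\begin{corollary}\label{cor:pq}
For all $p,q\geq1$, applying~$\sigma$ and keeping only the ordinates is a bijection from $\mathcal T_{p,q}(n)$ to~$\mathcal E_{p,q}(n)$. It sends the number of falls to the number of negative steps.

More generally, it maps the quarter-plane walks on~$S^0_{p,q}$ that start at $(x,y)$ bijectively to the paths on $\{-q,\dots,p\}$ that have minimum height~0, start at height at most~$y$, and end at height at most~$x$.
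\end{corollary}

\begin{proof}
Since $\sigma$ preserves levels, it acts on words over~$S^0_{p,q}$, and such a word is determined by its ordinates. The walk started at $(x,y)$ stays in the quarter plane exactly when $a\leq x$ and $b\leq y$. These conditions become $d\leq x$ and $b\leq y$.
\end{proof}

The case $q=1$, $x=y=0$ is the statement of the main theorem of~\cite{CY}; the statistics $k$ and~$\bar k$ considered there are determined by the length and the number of falls. The two maps differ, already on $(0,1)(1,-1)(-1,0)$. Combining the corollary with the formula for excursions in~\cite{BF}, we obtain the algebraic series
\[ \sum_{n\geq0}|\mathcal T_{p,q}(n)|\,z^n=\frac{(-1)^{q-1}}{z}\,U_1(z)\cdots U_q(z), \]
where $U_1,\dots,U_q$ are the roots of $z(U^{-q}+\dots+U^p)=1$ that vanish at $z=0$.

\section{The symmetrized model}\label{sec:two}

With two colours, the rules insert a~0 into the colour word at a place that depends on~$w$. We bring it to the front by local moves.

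\subsection{Exchanging two colours}

Define $\kappa\colon W_{01}\to W_{10}$ as follows. Two rises, or two falls, are simply swapped. For a rise and a fall, put
\begin{align*}
(k,-l)^0(-i,j)^1&\mapsto(k-1,-l)^1(1-i,j)^0,\\
(-i,j)^0(k,-l)^1&\mapsto(-i,j+1)^1(k,-l-1)^0&&\text{if }\min(i,k)\geq1,\\
(-i,j)^0(k,-l)^1&\mapsto(k+e,e-l)^1(-i-e,j-e)^0&&\text{if }\min(i,k)=0,
\end{align*}
where $e=\min(j,l)$.

\begin{lemma}\label{lem:kappa}
The map~$\kappa$ is a bijection that preserves the signature and the multiset of levels.
\end{lemma}

\begin{proof}
Levels are preserved by inspection, and the claim on signatures is clear for swaps. In the three displayed lines, both sides have signature
\[ ((i-k)^+,l,(k-i)^+,j),\qquad(i,(l-j)^+,k,(j-l)^+),\qquad(i,l-e,k,j-e), \]
respectively. The second line is a bijection onto the words of~$W_{10}$ made of a rise and then a fall. The first is a bijection onto the words $(k',-l')^1(-i',j')^0$ made of a fall and then a rise with $\min(l',j')\geq1$. The third is a bijection onto those with $\min(l',j')=0$, since $e$ is recovered as $\min(k',i')$.
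\end{proof}

Applying~$\kappa$ to two consecutive letters of a word moves only the vertex between them. It preserves the signature of the word and the heights of all other vertices.

\subsection{Insertion into a bicoloured word}

\begin{lemma}\label{lem:star}
For each $f$ and~$\varepsilon$ there is an explicit bijection $(s,w)\mapsto s*w$ from $A^\varepsilon\times W_f$ to~$W_{\varepsilon f}$ such that $s*w$ has the same multiset of levels as~$sw$ and has the signature given by~\eqref{eq:insert}.
\end{lemma}

\begin{proof}
Let $\varepsilon=0$. For $1\leq t\leq n$, define a bijection $\kappa_t\colon W_{f^{(t-1)}}\to W_{f^{(t)}}$. It is the identity if $f_t=0$, and it applies~$\kappa$ to letters $t$ and $t+1$ if $f_t=1$. With $(w',t)$ as in Section~\ref{sec:rules}, put
\[ s*w=\kappa_1^{-1}\cdots\kappa_t^{-1}(w')\in W_{0f}. \]
The levels and the signature are as required.

To prove bijectivity, take $w^{(0)}\in W_{0f}$ and put $w^{(t)}=\kappa_t(w^{(t-1)})$. By Lemma~\ref{lem:bij}, it suffices to show that exactly one of the pairs $(w^{(t)},t)$ is good. Let $\eta_t$ be the height of vertex~$t$ in~$w^{(t)}$. Since $\kappa_u$ moves only vertex~$u$, the first $t+1$ heights of~$w^{(t)}$ are $\eta_0,\dots,\eta_t$. If some~$\eta_t$ vanishes, the only good pair is the one with the least such~$t$. If none does, the only good pair is $(w^{(n)},n)$.

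Let now $\varepsilon=1$. Write $\bar w$ for the walk~$w$ traversed backwards: the order of the letters is reversed, and each $(x,y)^\delta$ becomes the letter $(-x,-y)^{1-\delta}$. This involution changes the signature into $(c,d,a,b)$ and each level~$r$ into $-1-r$. For $s=(x,y)^1$, put $s^\sharp=(y,x)^0$. The map $s\mapsto s^\sharp$ is a bijection from $A^1$ to~$A^0$, and it changes levels in the same way. Therefore
\[ (s,w)\mapsto\overline{s^\sharp*\bar w} \]
is a bijection from $A^1\times W_f$ to~$W_{f1}$ that gives the required levels.

If $s$ is a rise $(-i,j)^1$, then $s^\sharp=(j,-i)$ is a fall, and $s^\sharp*\bar w$ has signature $(c,d+i,a+(j-b)^+,(b-j)^+)$. If $s$ is a fall $(k,-l)^1$, then $s^\sharp=(-l,k)$ is a rise, and $s^\sharp*\bar w$ has signature $(c+(k-d)^+,(d-k)^+,a,b+l)$. After reversal these are the two lines of~\eqref{eq:insert}. Finally, we pass from $W_{f1}$ to~$W_{1f}$ by moving the last colour to the front, applying~$\kappa$ each time it crosses a~0.
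\end{proof}

\subsection{The main bijection}

We extend~$\sigma$ to all words by~\eqref{eq:sigma}.

\begin{theorem}\label{thm:main}
For every $f\in\{0,1\}^n$, the map~$\sigma$ is a bijection from~$W_f$ to itself. It preserves the multiset of levels and changes the signature $(a,b,c,d)$ into $(d,b,c,a)$.
\end{theorem}

\begin{proof}
Use induction on~$n$, with Lemma~\ref{lem:star} and the comparison of \eqref{eq:prepend} and~\eqref{eq:insert}.
\end{proof}

Both $\sigma$ and its inverse take $O(n^2)$ arithmetic operations. To obtain an involution with the same properties, apply $\sigma$ when $a<d$, apply $\sigma^{-1}$ when $a>d$, and do nothing when $a=d$. Restricted to the levels $1$ and~$-2$, this is an involution on six-step walks of the kind asked for in~\cite{BFR}. It preserves the whole colour word, and in particular the number of steps in~$S_1$.

\begin{corollary}\label{cor:sym}
Let $p,q\geq1$. For each $f\in\{0,1\}^n$, the quarter-plane walks whose $t$th step lies in~$S^{f_t}_{p,q}$ for all~$t$ are in bijection with~$\mathcal E_{p,q}(n)$. Hence the number of quarter-plane walks of length~$n$ on $S^0_{p,q}\cup S^1_{p,q}$ is
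\[ 2^n\,|\mathcal E_{p,q}(n)|=2^n\,|\mathcal T_{p,q}(n)| . \]
\end{corollary}

\begin{proof}
A word with levels in $\{p,-q-1\}$ is determined by its colours and its ordinates. Argue as in Corollary~\ref{cor:pq}.
\end{proof}

For $q=1$, the steps to be added to~$S_p$ are therefore $(1,0)$, $(0,-1)$, and the steps $(-i,j)$ with $i,j\geq1$ and $i+j=p+1$. For $p=q$, the added steps are the mirror images of the original ones.

\section{An implementation with two stacks}\label{sec:stacks}

Searching for the index~$t$ can be avoided by storing the ladder steps of the current word, in the sense of fluctuation theory~\cite[Chapter~XII]{F}. Call $w_t$ a \emph{left record} if $h_t<\min_{u<t}h_u$, and a \emph{right record} if $h_{t-1}<\min_{u\geq t}h_u$. The \emph{gap} of a record is the difference between the two sides of its inequality.

\begin{proposition}
On words of colour~0 and length~$n$, the involution~$\sigma$ can be computed in one right-to-left reading with $O(n)$ arithmetic operations. The same holds for a bijection from the walks of Corollary~\ref{cor:sym} to~$\mathcal E_{p,q}(n)$.
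\end{proposition}

\begin{proof}
Keep the current word in a linked list. Keep the left records and the right records, with their gaps, in two stacks, whose tops are the last left record and the first right record. The height of the lower end of a record is the sum of the gaps above it in its stack.

To insert a rise $(-i,j)$, pop left records as long as the total popped gap stays at most~$j$. If the stack empties, (R1) applies. Otherwise its top is the letter~$w_t$ of (R2), and $e$ is $j$ minus the popped total. The new fall replaces~$w_t$ on the stack, with the gap decreased by~$e$. In both cases, push the new rise on the right stack with gap~$i$, unless $i=0$.

To insert a fall $(k,-l)$, pop right records as long as the total popped gap stays below~$k$. If the stack empties, (F1) applies. Otherwise its top is the letter~$w_t$ of (F2), and $e$ is $k$ minus the popped total. The new rise replaces~$w_t$ on the stack, with the gap decreased by~$e$, and is discarded if that gap is~0. In both cases, push the new fall on the left stack with gap~$l$.

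The lists of ordinates in the proof of Lemma~\ref{lem:sg} show that these updates are correct. Each insertion pushes at most one record, so there are at most~$n$ pops in all.

For the second claim, store only the ordinates of the current word. On reading $s\in S^\varepsilon_{p,q}$, regard them as a word over~$S^\varepsilon_{p,q}$ and insert~$s$. No move~$\kappa$ is needed, since all letters then have one colour. Each stage is a bijection from $S^\varepsilon_{p,q}\times\{-q,\dots,p\}^t$ to $\{-q,\dots,p\}^{t+1}$. By \eqref{eq:prepend} and~\eqref{eq:insert}, the pair $(d,b)$ of the current word equals the pair $(a,b)$ of the suffix read. Colour~1 is handled by reversal, which exchanges the two stacks, so the bound on the cost is unchanged.
\end{proof}

\section{All step sets with the symmetry}\label{sec:converse}

Let $\omega$ be a finitely supported nonnegative function on $\bZ^2\setminus\{(0,0)\}$, and weight a walk by the product of the weights of its steps. Say that $\omega$ is \emph{balanced in length~$n$} if, for all $a,b,c,d$, the walks of length~$n$ with signature $(a,b,c,d)$ have the same total weight as those with signature $(d,b,c,a)$.

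There are two trivial cases. If all steps lie in the quadrant $x\geq0\geq y$, then $a=d=0$ always. If all steps lie in the quadrant $x\leq0\leq y$, then the signature is $(-x,0,0,y)$ for a walk of displacement $(x,y)$, and balance in all lengths amounts to $\omega(-i,j)=\omega(-j,i)$.

\begin{theorem}\label{thm:converse}
Suppose that the support of~$\omega$ is contained in neither of these two quadrants. The following are equivalent:
\begin{enumerate}
\item[(i)] $\omega$ is balanced in every length;
\item[(ii)] $\omega$ is balanced in lengths $1$, $2$, and~$3$;
\item[(iii)] there are an integer $g\geq1$ and nonnegative numbers $\lambda_0$, $\lambda_1$, and~$z_r$ $(r\in\bZ)$, with $z_0=z_{-1}=0$, such that $\omega$ is supported on~$g\bZ^2$ and
\[ \omega(gx,gy)=\sum_{\varepsilon\,:\,(x,y)^\varepsilon\in A^\varepsilon}\lambda_\varepsilon\,z_{y-x-\varepsilon}. \]
\end{enumerate}
\end{theorem}

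\begin{proof}
Give a letter of colour~$\varepsilon$ and level~$r$ the weight~$\lambda_\varepsilon z_r$. The zero vector gets weight~0, and $\sigma$ preserves the weight of a word. So (iii) implies~(i) by Theorem~\ref{thm:main}. Clearly (i) implies~(ii). Assume~(ii).

\smallskip\noindent\emph{Step 1: lengths $1$ and~$2$.}
Length~1 excludes steps with $xy>0$. Put $u(i,j)=\omega(-i,j)$ and $v(k,l)=\omega(k,-l)$ for nonnegative arguments, with $u(0,0)=v(0,0)=0$, and speak of $U$-steps and $V$-steps. Both kinds occur, and length~1 also gives $u(i,j)=u(j,i)$. Call a step \emph{inner} if both its coordinates are nonzero.

Reversing the order of the steps and replacing each $(x,y)$ with $(-y,-x)$ changes the signature into $(d,c,b,a)$. So (ii) remains true when $v$ is transposed, and every statement below has a transposed version.

Walks of type $UU$ or~$VV$ are balanced by themselves. The walks $(-i,j)(k,-l)$ and $(k,-l)(-i,j)$ have signatures $(i,(l-j)^+,k,(j-l)^+)$ and $((i-k)^+,l,(k-i)^+,j)$. For $a,b,c,d\geq1$, put
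\[ \delta(l)=u(a,d+l)-u(a+l,d),\qquad\gamma(j)=v(c,b+j)-v(c+j,b). \]
Balance at the signatures $(a,0,c,d)$, $(a,0,0,d)$, $(a,b,c,0)$, $(a,0,c,0)$, and $(a,0,0,0)$ reads, in this order,
\begin{gather}
\sum_{l\geq1}v(c,l)\,\delta(l)=0,\label{e1}\\
\sum_{l\geq1}\bigl(v(0,l)-v(l,0)\bigr)\delta(l)=0,\label{e2}\\
\sum_{j\geq1}u(a,j)\,\gamma(j)=0,\label{e3}\\
\sum_{j\geq1}u(a,j)\bigl(v(c,j)-v(c+j,0)\bigr)=\sum_{l\geq0}u(0,a+l)\,v(c,l),\label{e4}\\
\sum_{j\geq1}\bigl(u(a,j)-u(0,a+j)\bigr)\bigl(v(0,j)-v(j,0)\bigr)=0.\label{e5}
\end{gather}

Let $I$ be the set of positive~$i$ that occur in a $U$-step $(-i,j)$. Let $K$ and~$L$ be the sets of positive $k$ and~$l$ that occur in a $V$-step $(k,-l)$. Define $I^\circ$, $K^\circ$, $L^\circ$ in the same way from inner steps only. Since weights are nonnegative, \eqref{e1} and~\eqref{e4} give (A) below, and \eqref{e3} and~\eqref{e4} give~(B).
\begin{itemize}
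\item[(A)] If $a\geq1$ and $a\notin I^\circ$, then $a+l\notin I$ for all $l\in K^\circ\cup L^\circ$. If also $a\in I$, then all $V$-steps are inner.
\item[(B)] If $c\geq1$ and $c\notin K^\circ$, then $c+j\notin K$ for all $j\in I^\circ$. If also $c\in K$, then all $U$-steps are inner. The same holds with $L$ in place of~$K$.
\end{itemize}

\smallskip\noindent\emph{Step 2: a criterion for uniformity.}
Let $g=\min(I\cup K\cup L)$. Call $\mu\in\{u,v\}$ \emph{uniform} if its inner steps lie in~$g\bZ^2$ and $\mu(gk,gl)$ depends only on $k+l$ for $k,l\geq1$. We claim that $\mu$ is uniform whenever there are $\pi_j\geq0$, with $\pi_g>0$, such that
\begin{equation}\label{eq:crit}
\sum_{j\geq g}\pi_j\bigl(\mu(c,b+j)-\mu(c+j,b)\bigr)=0\qquad\text{for all }b,c\geq1 .
\end{equation}
Indeed, if $\mu(c,b)=0$ for all $b\geq1$, then \eqref{eq:crit} gives the same for $c+g$. This holds for $1\leq c<g$, hence for all~$c$ not divisible by~$g$. The same argument applies to the other coordinate. For multiples $b,c$ of~$g$, descending induction on $b+c$ then reduces \eqref{eq:crit} to $\mu(c,b+g)=\mu(c+g,b)$, which proves the claim.

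By \eqref{e3} and~\eqref{e1}, it follows that $v$ is uniform if $g\in I^\circ$, and that $u$ is uniform if $g\in K^\circ\cup L^\circ$. Also, if $u$ is uniform and has an inner step, then $g\in I^\circ$. Likewise, if $v$ is uniform and has an inner step, then $g\in K^\circ\cap L^\circ$.

\smallskip\noindent\emph{Step 3: both $u$ and~$v$ are uniform.}
For the purpose of signatures, two consecutive steps of the same kind act as their sum. There are three cases.

\emph{Case 1: $g\in I\setminus I^\circ$.} By~(A), all $V$-steps are inner. In length~3, subtract the weight of signature $(0,b,c,g)$ from that of $(g,b,c,0)$, where $b,c\geq1$.
\begin{itemize}
\item Types $UUU$ and~$VVV$ do not occur, and types $UVV$ and~$VVU$ cancel, because $u(g,j)=0$ for $j\geq1$.
\item Type $VUV$ would need $g+l\in I$ for some $l\in K^\circ\cup L^\circ$, which (A) excludes.
\item Types $UUV$ and~$VUU$ contribute $2u(g,0)\sum_ju(0,j)\gamma(j)$. This follows as in~\eqref{e3}, since by minimality of~$g$ a pair of $U$-steps with sum $(-g,j)$ consists of $(-g,0)$ and~$(0,j)$.
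\item Type $UVU$ consists of the walks $(-g,0)(c+j,-b)(-j,0)$ on one side and $(0,j)(c,-b-j)(0,g)$ on the other. It contributes $-u(g,0)\sum_ju(0,j)\gamma(j)$.
\end{itemize}
So $\sum_ju(0,j)\gamma(j)=0$, and $v$ is uniform by~\eqref{eq:crit}. As $v$ has an inner step, $g\in K^\circ$, and $u$ is uniform too.

\emph{Case 2: $g\in K\setminus K^\circ$, or the transposed case.} By~(B), all $U$-steps are inner. In length~3, subtract the weight of signature $(d,0,g,a)$ from that of $(a,0,g,d)$, where $a,d\geq1$.
\begin{itemize}
\item Types $UUU$, $VVV$, $VUU$, and~$VVU$ do not occur. Type $UVU$ would need $g+j\in K$ for some $j\in I^\circ$, which (B) excludes.
\item Walks of type $UUV$ end with $(g,0)$ and contribute~0, by the symmetry of~$u$.
\item In type $UVV$, the $V$-steps are $(g,0)$ and some $(0,-l)$, in either order. This contributes $2v(g,0)\sum_lv(0,l)\delta(l)$.
\item Walks of type $VUV$ begin with some $(l,0)$ and end with $(g,0)$. They contribute $-v(g,0)\sum_lv(l,0)\delta(l)$.
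\end{itemize}
Together with~\eqref{e2}, this gives $\sum_lv(l,0)\delta(l)=0$, so $u$ is uniform. As $u$ has an inner step, $g\in I^\circ$, and $v$ is uniform too.

\emph{Case 3: neither of the above.} Suppose $g\in I^\circ$, so that $v$ is uniform. If $v$ had no inner step, (B) would give $K\cup L=\{g\}$, which is Case~2. Hence $g\in K^\circ$, and $u$ is uniform. If instead $g\in K^\circ\cup L^\circ$, argue in the same way with (A) and Case~1.

\smallskip\noindent\emph{Step 4: the steps along the axes.}
If $v$ has an inner step, then $g\in K^\circ$, and (A) shows that $a-g\in I^\circ$ for each $a\in I$ with $a>g$. If $v$ has no inner step, then all $U$-steps are inner by~(B). Either way $I\subset g\bZ$. Exchanging the roles of (A) and~(B) gives $K\cup L\subset g\bZ$. Dividing all steps by~$g$, we may assume $g=1$.

For $i,j\geq1$, write $u(i,j)=\alpha_{i+j}$ and $v(i,j)=\beta_{i+j}$, and put $\alpha'_j=u(0,j)$, $\beta'_j=v(j,0)$, $\beta''_j=v(0,j)$. Subtracting \eqref{e4} at $(a+1,c+1)$ from \eqref{e4} at $(a,c)$ leaves
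\begin{equation}\label{eq:rank}
(\alpha_{a+1}-\alpha'_{a+1})(\beta_{c+1}-\beta'_{c+1})=\alpha'_a\,\beta'_c\qquad(a,c\geq1).
\end{equation}
The same holds with $\beta''$ in place of~$\beta'$.

Suppose $\alpha'\neq0$. Take the largest~$a$ with $\alpha'_a>0$, and put $\lambda=\alpha_{a+1}/\alpha'_a$. Then $\beta'_c=\lambda(\beta_{c+1}-\beta'_{c+1})$ for all~$c$. This recurrence determines $\beta'$ from~$\beta$, so $\beta''=\beta'$. For $c\geq1$, put $z_c=\alpha'_c$ and $z_{-c-1}=\beta_{c+1}-\beta'_{c+1}$. The latter equals $\beta'_c/\lambda$ if $\lambda>0$ and $\beta_{c+1}$ if $\lambda=0$, so it is nonnegative. It is nonzero for some~$c$, since $v\neq0$. Now \eqref{eq:rank} gives $\alpha_{a+1}=z_{a+1}+\lambda z_a$ for all $a\geq1$. This is~(iii) with $(\lambda_0,\lambda_1)=(1,\lambda)$.

Suppose $\alpha'=0$, so that $\alpha\neq0$. Then \eqref{eq:rank} gives $\beta'_c=\beta_c=\beta''_c$ for $c\geq2$, and \eqref{e5} gives $\beta'_1=\beta''_1$. This is~(iii) with $(\lambda_0,\lambda_1)=(0,1)$, $z_c=\alpha_{c+1}$, and $z_{-c-1}=\beta'_c$.
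\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Comparison with transducers}

The map of~\cite{CY} from Łukasiewicz walks to $p$-tandem walks has a prefix property: for every~$t$, the first $t$ output letters are a function of the first $t$ input letters. Our algorithm reads its input once, but edits the interior of its output. For $p=q=2$, no length-preserving bijection from excursions to quarter-plane walks has the prefix property.

Suppose there were one. Let $\Lambda_h$ be the number of excursion prefixes of length~5 that end at height~$h$ and are sent to the walk~$w$ of the introductory example. That walk ends at $(1,1)$, from where it has $1,3,10,36$ continuations of lengths $0,1,2,3$. Counting the completions of the prefixes in these four lengths gives
\begin{gather*}
\Lambda_0=1,\qquad\Lambda_0+\Lambda_1+\Lambda_2=3,\qquad3(\Lambda_0+\Lambda_1+\Lambda_2)+2\Lambda_3+\Lambda_4=10,\\
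9\Lambda_0+11\Lambda_1+12\Lambda_2+9\Lambda_3+6\Lambda_4\leq36 .
\end{gather*}
The equations force $\Lambda_1+\Lambda_2=2$ and $\Lambda_4=1$. The last sum is then at least~37, a contradiction.

\subsection{The mirror image of $S_p$}

Chyzak and Yeats considered the union~$S$ of $S_p$ and its mirror image, and observed that two natural half-plane models do not match it. By the method of Bostan, Raschel, and Salvy~\cite{BRS}, no half-plane model does when $p\geq2$.

A uniform step of~$S$ is centred, and its coordinates have correlation~$-\theta$, where $\theta=1/5$ for $p=2$ and $\theta=(p^2-2p+3)/(2p^2-p+3)$ for $p\geq3$. By~\cite[Theorem~1]{DW}, the number of quarter-plane walks of length~$n$ is asymptotic to $C\,|S|^n\,n^{-\pi/(2\arccos\theta)}$. Here $C>0$, because the steps $(p,0)$ and $(0,p)$ lead arbitrarily far from both axes. As $\theta$ is rational and $0<\theta<1/2$, the exponent is irrational by Niven's theorem. An integer sequence with such asymptotics does not have a D-finite generating series~\cite[Theorem~3]{BRS}. In contrast, half-plane walks on any finite set of coloured steps, returning to the axis, have an algebraic series~\cite{BF}.

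\subsection{Planar maps and bounded domains}

When the only fall is $(1,-1)$, the involution of Theorem~\ref{thm:one} acts on signatures and levels exactly as the involution of~\cite{BFR}, and it is defined directly on walks. We have not proved that the two maps are equal. It would be interesting to find a family of planar maps, extending bipolar orientations, on which $\sigma$ acts as a reflection for arbitrary falls. We also do not know whether the bijection of~\cite{CEM} between walks in a triangle and Motzkin paths of bounded amplitude has an analogue for long steps.

\begin{thebibliography}{99}

\bibitem{BF} C.~Banderier and P.~Flajolet, Basic analytic combinatorics of directed lattice paths, \emph{Theoret. Comput. Sci.} 281 (2002), 37--80.

\bibitem{BRS} A.~Bostan, K.~Raschel, and B.~Salvy, Non-D-finite excursions in the quarter plane, \emph{J. Combin. Theory Ser. A} 121 (2014), 45--63.

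\bibitem{BFR} M.~Bousquet-Mélou, É.~Fusy, and K.~Raschel, Plane bipolar orientations and quadrant walks, \emph{Sém. Lothar. Combin.} 81 (2020), Article B81l.

\bibitem{BM} M.~Bousquet-Mélou and M.~Mishna, Walks with small steps in the quarter plane, \emph{Contemp. Math.} 520 (2010), 1--39.

\bibitem{CY} F.~Chyzak and K.~Yeats, Bijections between Łukasiewicz walks and generalized tandem walks, \emph{Electron. J. Combin.} 27(2) (2020), P2.3; arXiv:1810.04117.

\bibitem{CEM} J.~Courtiel, A.~Elvey Price, and I.~Marcovici, Bijections between walks inside a triangular domain and Motzkin paths of bounded amplitude, \emph{Electron. J. Combin.} 28 (2021); arXiv:2007.08868.

\bibitem{DW} D.~Denisov and V.~Wachtel, Random walks in cones, \emph{Ann. Probab.} 43 (2015), 992--1044.

\bibitem{Eu} S.-P.~Eu, Skew-standard tableaux with three rows, \emph{Adv. in Appl. Math.} 45 (2010), 463--469.

\bibitem{F} W.~Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed., Wiley, 1971.

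\bibitem{GB} D.~Gouyou-Beauchamps, Standard Young tableaux of height 4 and 5, \emph{European J. Combin.} 10 (1989), 69--82.

\bibitem{KMSW} R.~Kenyon, J.~Miller, S.~Sheffield, and D.~B.~Wilson, Bipolar orientations on planar maps and $\mathrm{SLE}_{12}$, \emph{Ann. Probab.} 47 (2019), 1240--1269.

\bibitem{Y} K.~Yeats, A bijection between certain quarter plane walks and Motzkin paths, preprint, 2014.

\end{thebibliography}

\end{document}
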